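\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\defi}[1]{\textsf{#1}}
\newcommand{\bA}{{\mathbb A}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bG}{{\mathbb G}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\calC}{{\mathcal C}}
\newcommand{\calM}{{\mathcal M}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\calP}{{\mathcal P}}
\newcommand{\calX}{{\mathcal X}}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\cores}{cores}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
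\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}

\begin{document}

\title[Obstructions on general hyperk\"ahler varieties]{Failure of the Hasse principle and of weak approximation on general hyperk\"ahler varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the variety of lines on a cubic fourfold can have geometric Picard rank one and carry a transcendental Brauer--Manin obstruction. We obtain obstructions to weak approximation over every number field, and to the Hasse principle over number fields of bounded degree, in both cases for a Zariski dense set of cubics. The first result comes from writing a general cubic form in six variables as a difference of two symmetric determinants, and the second from a deformation theorem for Brauer--Manin obstructions.
\end{abstract}

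\maketitle

\section{Introduction}

Let $k$ be a number field, and let $X$ be a smooth, projective and geometrically integral $k$-variety. The \defi{Hasse principle} fails for $X$ if there are adelic points but no rational points; \defi{weak approximation} fails if $X(k)$ is not dense in $X(\bA_k)$. By class field theory, each $\alpha\in\Br(X):=H^2(X,\bG_m)$ confines the closure of $X(k)$ to the set
\[
X(\bA_k)^{\alpha}:=\Big\{(x_v)\in X(\bA_k):\sum_v\inv_v\alpha(x_v)=0\Big\}.
\]
We say that $\alpha$ \defi{obstructs weak approximation} if this is a proper subset of $X(\bA_k)$, and that $\alpha$ \defi{obstructs the Hasse principle} if in addition it is empty. The class $\alpha$ is \defi{transcendental} if it remains nonzero over an algebraic closure of $k$.

On a K3 surface, or more generally a hyperk\"ahler variety, of geometric Picard rank one, only transcendental classes can give such obstructions. For K3 surfaces they do: see Hassett, V\'arilly-Alvarado and Varilly~\cite{HVV} for weak approximation, and \cite{HV,BV} for the Hasse principle. In higher dimensions, a theorem of Bright and Newton~\cite{BN} shows that a variety with a nonzero $2$-form and a prime of good ordinary reduction fails weak approximation over some finite extension of the ground field. To our knowledge, however, it has remained open whether a hyperk\"ahler variety of dimension greater than two and geometric Picard rank one can fail weak approximation over $\bQ$, and whether it can fail the Hasse principle over any number field. We answer both questions.

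The basic example is the variety $F(Y)$ of lines on a smooth cubic fourfold $Y\subset\bP^5$. Beauville and Donagi~\cite{BD} showed that $F(Y)$ is a hyperk\"ahler fourfold. It has geometric Picard rank one exactly when the only Hodge classes in $H^4(Y_\bC,\bQ)$ are the multiples of the square of the hyperplane class, as is the case for very general $Y$. In this setting our questions belong to the local-global problem for linear subspaces, raised by Jahnel and Loughran and solved by them for lines on del Pezzo surfaces~\cite{JL}. Our main results are the following.

\begin{theorem}\label{thm:WA}
Let $k$ be a number field and $Q$ a quaternion division algebra over $k$. There is a Zariski dense set of smooth cubic fourfolds $Y\subset\bP^5_k$ such that
\begin{enumerate}
\item $F(Y)$ has geometric Picard rank one;
\item there are a transcendental class $\alpha\in\Br(F(Y))[2]$ and $k$-rational lines $\ell_0,\ell_1\subset Y$ with $\alpha(\ell_0)=0$ and $\alpha(\ell_1)=[Q]$.
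\end{enumerate}
In particular, $\alpha$ obstructs weak approximation on $F(Y)$. These cubics have equations
\[
\det M=\det M',
\]
where $M=(m_{ij})$ and $M'=(m'_{ij})$ are symmetric $3\times3$ matrices of linear forms. On a general line $\ell\subset Y$, defined over a field $K\supseteq k$, we have
\begin{equation}\label{eq:main}
\alpha(\ell)=\sum_{y\in\ell\cap\{\det M=0\}}\cores_{K(y)/K}\big(m_{12}^2-m_{11}m_{22},\ m_{12}'^{\,2}-m'_{11}m'_{22}\big)(y).
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:HP}\
\begin{enumerate}
\item There are an integer $N$ and a Zariski dense set of smooth cubic fourfolds $Y\subset\bP^5$, each defined over a number field $K$ of degree at most $N$, such that $F(Y)$ has geometric Picard rank one, and $Y$ contains a line over every completion of $K$ but no line over $K$.
\item For each $n\ge2$ not divisible by $3$, there is a hyperk\"ahler variety of $\mathrm{K3}^{[n]}$-type over a number field that has geometric Picard rank one and fails the Hasse principle.
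\end{enumerate}
In both cases, the Hasse principle is obstructed by a transcendental Brauer class of order three.
\end{theorem}

The two theorems need different methods, because a class of order two on such an $F(Y)$ never obstructs the Hasse principle; see Remarks~\ref{rem:final}. For Theorem~\ref{thm:HP} we start from a very special variety, which inherits an obstruction from a cubic surface, and deform it together with its Brauer class. The difficulty is that a deformation usually has new primes of bad reduction, where the local invariants cannot be controlled. We avoid these primes by using integral points on a cover of the parameter space. The result, Theorem~\ref{thm:deform}, holds for arbitrary smooth projective families. Its proof enlarges the ground field, and we do not obtain Theorem~\ref{thm:HP} with $K=\bQ$.

\subsection{Outline of the paper}
In \S\ref{S:pencils} we collect some facts on pencils of conics. In \S\ref{S:cubics} we show that a general cubic fourfold has the form $\det M=\det M'$, and in \S\ref{S:classes} we prove that \eqref{eq:main} is unramified. In \S\ref{S:Picard} we recall the specialization theorems that control the Picard rank. Theorem~\ref{thm:WA} is proved in \S\ref{S:proofWA}. The deformation theorem occupies \S\ref{S:deform}, and we deduce Theorem~\ref{thm:HP} from it in \S\ref{S:proofHP}. The last two sections are independent of \S\S\ref{S:pencils}--\ref{S:classes}.

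\subsection{Notation}
All fields have characteristic zero, and the cohomology of schemes is \'etale cohomology. For a $k$-scheme $X$ we put $\overline X=X\times_k\bar k$. If $X$ is a smooth projective variety, $\rho(X)$ is the rank of the N\'eron--Severi group of $\overline X$. We write $(a,b)$ for the class of a quaternion algebra, and $\bG(1,5)$ for the Grassmannian of lines in $\bP^5$. Zariski density of a set of cubic fourfolds refers to the space $\bP^{55}$ of all cubics.

We use two standard facts repeatedly. Removing a closed subset of codimension at least two from a smooth variety does not change its Brauer group (\defi{purity}, \cite[\S3.7]{CTS}). If $L$ is a local field, the evaluation of a Brauer class on the $L$-points of a variety is locally constant \cite[Proposition~8.2.9]{Poonen}.

\section{Pencils of conics and their singular members}\label{S:pencils}

\subsection{Conics of rank two}
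A symmetric $3\times3$ matrix $A$ of rank two over a field $K$ defines a conic that is geometrically a pair of distinct lines. The lines are defined over $K(\sqrt{\delta(A)})$, where $\delta(A)\in K^\times/K^{\times2}$ is the class of $a_{ij}^2-a_{ii}a_{jj}$, for any $i\ne j$ for which this expression is nonzero. Let $R\subset\bP^5$ be the variety of conics of rank two. The choice of a component of the conic defines an \'etale double cover of $R$. Its class
\[
\delta\in H^1(R,\mu_2)
\]
takes the value $\delta(A)$ at the point $[A]$. The square classes attached in this way to a pencil of conics are classical invariants; for their arithmetic, see \cite{Bhargava}.

\subsection{Pencils}
Let $\calP\simeq\bA^{12}$ be the space of \defi{pencils} $A(s,t)=sA_0+tA_1$, where $A_0$ and $A_1$ are arbitrary symmetric $3\times3$ matrices. The determinant maps $\calP$ to the space $\bA^4$ of binary cubic forms. It is invariant under the action $g\cdot A=gAg^{T}$ of $\SL_3$. A binary cubic form is \defi{separable} if it has three distinct roots. When $\det A$ is separable, the three singular members of the pencil have rank two.

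\begin{lemma}\label{lem:pencils}
Over an algebraically closed field, the following hold.
\begin{enumerate}
\item Every fiber of $\det\colon\calP\to\bA^4$ has dimension at most $8$.
\item The pencils with a member of rank at most one form a closed subset of dimension at most $10$.
\item Two pencils with the same separable determinant lie in the same $\SL_3$-orbit.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The points of $\calP$ at which the fiber has dimension at least $9$ form a closed cone, so it is enough to treat the fiber over $0$. Matrices of rank at most one, and of rank at most two, form varieties of dimensions $3$ and $5$. Hence the part of the fiber where $A_0$ has rank at most one has dimension at most $3+5$.

Suppose that $A_0$ has rank two. After a change of basis, its only nonzero entries are $a_{12}=a_{21}=1$. If $A_1=(b_{ij})$, then
\[
\det A=-b_{33}\,s^2t+2(b_{13}b_{23}-b_{12}b_{33})\,st^2+(\det A_1)\,t^3.
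\]
This vanishes if and only if
\[
b_{33}=b_{13}b_{23}=b_{11}b_{23}^2+b_{22}b_{13}^2=0.
\]
These equations define a union of three linear spaces of dimension $3$, so this part of the fiber has dimension $5+3$.

(2) Such a pencil is specified by a point of $\bP^1$, a matrix of rank at most one, and one further matrix. This gives $1+3+6$ parameters.

(3) After a change of the variables $s,t$, we may assume that $A_0$ is invertible. The operator $A_0^{-1}A_1$ is self-adjoint for $A_0$, and its eigenvalues $\lambda_i$ are distinct and determined by $\det A$. In an orthonormal eigenbasis the pencil becomes $\diag(s+\lambda_it)$. Thus two pencils with the same separable determinant satisfy $A'=gAg^T$ for some $g\in\GL_3$. Then $\det g=\pm1$, and we may replace $g$ by $-g$ if necessary.
\end{proof}

\begin{example}\label{ex:diagonal}
For $e=(e_1,e_2,e_3)\in(K^\times)^3$ with $e_1e_2e_3=1$, set
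\[
A^e(s,t)=\diag\big(-e_1t,\ 2e_2(t-s),\ 2e_3(t+s)\big).
\]
Its determinant is $-4t(t^2-s^2)$, independently of $e$. At the roots $(s,t)=(1,0)$, $(1,1)$ and $(1,-1)$, the class $\delta$ is represented by $4e_2e_3$, $4e_1e_3$ and $4e_1e_2$. Modulo squares, these are $e_1$, $e_2$ and $e_3$.
\end{example}

\section{From symmetric matrices to cubic fourfolds}\label{S:cubics}

Let $\calM\simeq\bA^{72}$ be the space of pairs $(M,M')$ of symmetric $3\times3$ matrices of linear forms in $x_0,\dots,x_5$.

\begin{proposition}\label{prop:dominant}
The morphism $\Phi(M,M')=\det M-\det M'$ from $\calM$ to the space of cubic forms in six variables is dominant.
\end{proposition}

\begin{proof}
The differential of $\Phi$ at $(M,M')$ sends $(E,E')$ to
\[
\Tr(\adj(M)E)-\Tr(\adj(M')E').
\]
Its image therefore consists of the cubic forms in the ideal generated by the $2\times2$ minors of $M$ and $M'$. For
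\[
M=\begin{pmatrix}0&x_2&x_1\\x_2&0&x_0\\x_1&x_0&0\end{pmatrix},\qquad
M'=\begin{pmatrix}0&x_5&x_4\\x_5&0&x_3\\x_4&x_3&0\end{pmatrix},
\]
this ideal is $(x_0,x_1,x_2)^2+(x_3,x_4,x_5)^2$, which contains every cubic monomial. So the differential is surjective at this point.
\end{proof}

Given $(M,M')\in\calM$, let $Y=\{\det M=\det M'\}\subset\bP^5$. A line $\ell$ lies in $Y$ exactly when the pencils $M|_\ell$ and $M'|_\ell$ have the same determinant. We call such a line \defi{separable} if this determinant is separable. We call it \defi{degenerate} if the determinant is zero, or if one of the two pencils has a member of rank at most one. Separable lines are not degenerate.

The pair $(M,M')$ is \defi{admissible} if $Y$ is smooth, the degenerate lines form a subset of $F(Y)$ of dimension at most two, and the lines that are not separable form a subset of dimension at most three. Recall that for smooth $Y$, the variety $F(Y)$ is smooth and geometrically connected, of dimension four.

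\begin{proposition}\label{prop:admissible}
The admissible pairs form a dense open subset of $\calM$.
\end{proposition}

\begin{proof}
Smoothness of $Y$ is a nonempty open condition, by Proposition~\ref{prop:dominant}. For a fixed line $\ell\subset\bP^5$, restriction to $\ell$ is a linear surjection $\calM\to\calP\times\calP\simeq\bA^{24}$. Consider the pairs of pencils with equal determinants. By Lemma~\ref{lem:pencils},
\begin{itemize}
\item those with determinant zero form a set of dimension at most $8+8$;
\item those with a member of rank at most one form a set of dimension at most $10+8$;
\item those whose determinant is not separable form a set of dimension at most $3+8+8$.
\end{itemize}
Hence the triples $(M,M',\ell)$ with $\ell\subset Y$ degenerate form a closed subset of $\calM\times\bG(1,5)$ of codimension at least $6$. Those with $\ell\subset Y$ not separable form a closed subset of codimension at least $5$. Since $\bG(1,5)$ is projective of dimension $8$, the conditions that the fibers of these two sets over $\calM$ have dimensions at most $2$ and $3$ are open and nonempty.
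\end{proof}

\section{Constructing unramified Brauer classes}\label{S:classes}

\begin{theorem}\label{thm:class}
Let $(M,M')$ be an admissible pair over a field $k$, and let $Y$ be the associated cubic fourfold. There is a class $\alpha\in\Br(F(Y))[2]$ such that, for every field $K\supseteq k$ and every separable line $\ell\in F(Y)(K)$,
\begin{equation}\label{eq:evaluate}
\alpha(\ell)=\sum_{y\in\ell\cap\{\det M=0\}}\cores_{K(y)/K}\big(\delta(M(y)),\,\delta(M'(y))\big),
\end{equation}
where the sum runs over closed points.
\end{theorem}

\begin{proof}
Let $D\subset Y$ be the subscheme $\{\det M=\det M'=0\}$, and let $D^\circ\subset D$ be the open subscheme where both matrices have rank two. The matrices define two morphisms $D^\circ\to R$. Pulling back $\delta$ along them and taking the cup product gives a class in
\[
H^2(D^\circ,\mu_2^{\otimes2})=H^2(D^\circ,\mu_2).
\]
Let $\beta\in\Br(D^\circ)[2]$ be its image. The value of $\beta$ at a point $y$ is the quaternion class $(\delta(M(y)),\delta(M'(y)))$.

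Let $U\subset F(Y)$ be the open set of lines that are not degenerate. In the universal line over $U$, let $Z$ be the zero scheme of $\det M$. On each fiber this is a nonzero binary cubic form, so the projection $\pi\colon Z\to U$ is finite and locally free of degree three. By the definition of $U$, the other projection factors through a morphism $q\colon Z\to D^\circ$.

The norm $\pi_*\bG_m\to\bG_m$ induces a corestriction $\Br(Z)\to\Br(U)$, which commutes with base change \cite[\S3.8]{CTS}. Set
\[
\alpha=\cores_{Z/U}(q^*\beta)\in\Br(U)[2].
\]
Base change to a separable line gives \eqref{eq:evaluate}. Finally, the complement of $U$ in $F(Y)$ has codimension at least two, so $\alpha$ extends to $F(Y)$ by purity.
\end{proof}

When the upper left minors of $M$ and $M'$ do not vanish on $\ell\cap D$, formula \eqref{eq:evaluate} is \eqref{eq:main}. This holds for general $(M,M')$ and general $\ell$, as one sees by acting with $\SL_3\times\SL_3$.

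\section{Control of the Picard rank}\label{S:Picard}

Let $B$ be a smooth geometrically connected variety over a number field $k$, with generic point $\eta$. Let $\calX\to B$ be a smooth projective morphism with geometrically connected fibers. The group $\pi_1(B)$ acts on $H^2(\calX_{\bar\eta},\bQ_2(1))$; let $\Pi$ be its image. A closed point $b\in B$ is \defi{Galois generic} if the absolute Galois group of $k(b)$ has open image in $\Pi$. We need the following known results.

\begin{proposition}\label{prop:specialize}\
\begin{enumerate}
\item If $b$ is Galois generic, then $\rho(\calX_b)=\rho(\calX_\eta)$.
\item If $B$ is $k$-rational, then the Galois generic points of $B(k)$ are Zariski dense in $B$.
\item If $B$ is a curve, then for each $N$ all but finitely many closed points of degree at most $N$ are Galois generic.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) goes back to Andr\'e~\cite{Andre}; see \cite[Proposition~3.2.1]{CC}. Part (2) is the argument of Serre \cite[\S10.6]{Serre} and Terasoma~\cite{Terasoma}: the Frattini subgroup of the compact $2$-adic Lie group $\Pi$ is open, and one applies Hilbert's irreducibility theorem to the corresponding finite cover of $B$. Part (3) is a theorem of Cadoret and Tamagawa \cite[Theorem~1.1]{CadTam}, in the form given in \cite[Fact~3.4.1]{CC}.
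\end{proof}

We will deduce that our classes are transcendental in the same way as is done for K3 surfaces in \cite{HVV}.

\begin{lemma}\label{lem:transcendental}
Let $X$ be a hyperk\"ahler variety over $k$ with $\rho(X)=1$. Then every class in $\Br(X)$ that does not come from $\Br(k)$ is transcendental.
\end{lemma}

\begin{proof}
The group $\Pic(\overline X)$ is infinite cyclic, and its ample generator is Galois invariant. Thus $H^1(k,\Pic(\overline X))=0$, and the claim follows from the exact sequence
\[
\Br(k)\to\ker\big(\Br(X)\to\Br(\overline X)\big)\to H^1(k,\Pic(\overline X)).\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:WA}}\label{S:proofWA}

\subsection{A family with two marked lines}
Write $[Q]=(u,w)$ with $u,w\in k^\times$, and put
\[
\mathbf 1=(1,1,1),\qquad e=(u,u^{-1},1),\qquad e'=(w,1,w^{-1}).
\]
Given $g_0,g_1,g_0',g_1'\in\SL_3$ and $A,A'\in\calP$, we use the pencils of Example~\ref{ex:diagonal} to form
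\begin{equation}\label{eq:family}
\begin{split}
M&=g_0\cdot A^{\mathbf 1}(x_0,x_1)+g_1\cdot A^{e}(x_2,x_3)+A(x_4,x_5),\\
M'&=g_0'\cdot A^{\mathbf 1}(x_0,x_1)+g_1'\cdot A^{e'}(x_2,x_3)+A'(x_4,x_5).
\end{split}
\end{equation}
The associated cubic contains the separable lines
\[
\ell_0=\{x_2=x_3=x_4=x_5=0\},\qquad\ell_1=\{x_0=x_1=x_4=x_5=0\}.
\]
Following \eqref{eq:family} by a linear change of the variables $x_i$, we obtain a morphism of $k$-varieties
\[
\Psi\colon\GL_6\times\SL_3^4\times\calP^2\to\calM.
\]

\begin{lemma}\label{lem:Psi}
The morphism $\Psi$ is dominant.
\end{lemma}

\begin{proof}
We show that its image contains each admissible pair $(M,M')$ over $\bar k$. The separable lines form a dense open subset of $F(Y)$; choose one of them. The lines of $Y$ through a given point lie in a tangent hyperplane section, so they form a family of dimension at most two. Hence the lines meeting the chosen line form a family of dimension at most three, and there is a second separable line disjoint from the first.

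The group $\GL_2(\bar k)$ acts transitively on separable binary cubic forms. We may therefore choose coordinates in which the two lines are $\ell_0$ and $\ell_1$, and $\det M$ restricts to $-4t(t^2-s^2)$ on each. Applying Lemma~\ref{lem:pencils}(3) to the four pencils $M|_{\ell_i}$ and $M'|_{\ell_i}$ puts $(M,M')$ in the form \eqref{eq:family}.
\end{proof}

\subsection{Evaluation of the local invariants}

\begin{proof}[Proof of Theorem~\ref{thm:WA}]
Let $B$ be the preimage under $\Psi$ of the set of admissible pairs. By Proposition~\ref{prop:admissible} and Lemma~\ref{lem:Psi}, it is a nonempty smooth $k$-rational variety, and by Proposition~\ref{prop:dominant} it dominates $\bP^{55}$. The family of varieties of lines over $B$ therefore has geometric generic fiber of Picard rank one. By Proposition~\ref{prop:specialize}(1) and (2), we have $\rho(F(Y))=1$ for a Zariski dense set of points of $B(k)$. The corresponding cubics are Zariski dense in $\bP^{55}$.

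Let $Y$ be one of them, with its two marked lines $\ell_0$ and $\ell_1$, and let $\alpha$ be the class of Theorem~\ref{thm:class}. The invariant $\delta$ is unchanged by the action of $\SL_3(k)$. So \eqref{eq:evaluate} and Example~\ref{ex:diagonal} give
\[
\alpha(\ell_0)=0,\qquad\alpha(\ell_1)=(u,w)+(u^{-1},1)+(1,w^{-1})=[Q].
\]
In particular $\alpha$ does not come from $\Br(k)$, and it is transcendental by Lemma~\ref{lem:transcendental}.

Choose a place $v$ at which $Q$ ramifies. For the adelic point with component $\ell_1$ at $v$ and $\ell_0$ at all other places, the local invariants of $\alpha$ add up to $1/2$. Thus $\alpha$ obstructs weak approximation.
\end{proof}

\section{Deforming Brauer--Manin obstructions}\label{S:deform}

Let $X$ be a smooth projective geometrically integral variety over a number field $k$. We call $\alpha\in\Br(X)$ \defi{uniform} if $X(\bA_k)\neq\emptyset$ and, for each place $v$, there is $c_v\in\Br(k_v)$ such that
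\[
\alpha(x)=\res_{L/k_v}(c_v)\quad\text{for all finite extensions $L/k_v$ and all $x\in X(L)$.}
\]
We then put $c(\alpha)=\sum_v\inv_vc_v\in\bQ/\bZ$. A uniform class obstructs the Hasse principle exactly when $c(\alpha)\ne0$. Over a finite extension $K/k$ the class stays uniform, and $c(\alpha_K)=[K:k]\,c(\alpha)$.

\begin{theorem}\label{thm:deform}
Let $k$ be a number field with a complex place. Let $B$ be a smooth geometrically connected $k$-variety of positive dimension, with generic point $\eta$, and let $\calX\to B$ be smooth and projective with geometrically connected fibers. Suppose that for some $b\in B(k)$ there is a uniform class $\alpha\in\Br(\calX_b)[n]$ with $c(\alpha)\neq0$.

Then there is an integer $N$ with the following property. For each dense open subset $W\subset B$, there are an extension $K/k$ of degree at most $N$ and a point $P\in W(K)$ such that $\rho(\calX_P)=\rho(\calX_\eta)$, the set $\calX_P(\bA_K)$ is nonempty, and a class in $\Br(\calX_P)[n]$ obstructs the Hasse principle.
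\end{theorem}

The points $P$ will be close to $b$ at finitely many places and integral at the others, with no condition at one complex place. Leaving one place free in this way is the idea behind the existence theorems for integral points of Rumely~\cite{Rumely} and Moret-Bailly~\cite{MB}. We must also control the degree of $P$, so we construct the points directly, on suitable curves in $B$.

\subsection{Curves through a rational point}

\begin{lemma}\label{lem:curves}
Let $B$ be a smooth geometrically connected affine variety of positive dimension over a number field $k$, let $b\in B(k)$, and let $n\ge1$. There is a positive integer $N\equiv1\pmod n$ such that, for each dense open $W\subset B$, there exist a smooth geometrically connected curve $C$, a point $m\in C(k)$, and morphisms
\[
\bA^1\xleftarrow{\ t\ }C\xrightarrow{\ \iota\ }B
\]
with the following properties:
\begin{enumerate}
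\item $\iota(m)=b$, the set $\iota^{-1}(W)$ is nonempty, and $\pi_1(C)\to\pi_1(B)$ is surjective;
\item $t$ is finite of degree $N$, and $m$ is its only zero.
\end{enumerate}
\end{lemma}

\begin{proof}
We first find a curve $C_1$ satisfying (1), whose genus $g$ and number $z$ of geometric points at infinity do not depend on $W$. If $d=\dim B$ equals one, take $C_1=B$.

Otherwise let $\widetilde B$ be the blow-up of $B$ at $b$, with exceptional divisor $E\simeq\bP^{d-1}$. Embed $\widetilde B$ as a locally closed subvariety of a projective space, and fix an embedding $k\subset\bC$. Let $G$ be the Grassmannian of linear subspaces $\Lambda$ of codimension $d-1$. By the theorems of Bertini and Lefschetz \cite[Part~II, \S1.2]{GM}, there is a dense Zariski open subset $\Omega\subset G_\bC$ over which $\Lambda\cap\widetilde B$ is a smooth connected curve whose fundamental group surjects onto that of $\widetilde B(\bC)$, and hence onto that of $B(\bC)$. Shrinking $\Omega$, we may assume that these curves all have the same type $(g,z)$. Given $W$, we shrink $\Omega$ again so that they all meet the preimage of $W$.

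The variety $I=\{(x,\Lambda):x\in E\cap\Lambda\}$ is a Grassmannian bundle over $E$, so its $k$-points are Zariski dense in $I_\bC$. It surjects onto $G$, because $E$ is projective of dimension $d-1$. We may thus choose $(m,\Lambda)\in I(k)$ with $\Lambda\in\Omega$, and set $C_1=\Lambda\cap\widetilde B$. The map $\pi_1(C_1)\to\pi_1(B)$ is surjective, since this holds for the geometric fundamental groups and both varieties are geometrically connected.

Now fix a positive integer $N\ge2g+z$ with $N\equiv1\pmod n$. Let $C_1^c$ be the smooth compactification of $C_1$, and let $Z$ be the reduced divisor at infinity. The divisor $Nm-Z$ has degree at least $2g$. By Riemann--Roch, there is a function $\psi$ on $C_1^c$ that vanishes on $Z$ and has polar divisor exactly $Nm$. Let $C\subset C_1$ be the complement of the zeros of $\psi$, and let $t=1/\psi$. Then (2) holds. Property (1) persists because $C$ is an open subset of $C_1$ containing $m$.
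\end{proof}

\subsection{Proof of Theorem~\ref{thm:deform}}\

\medskip
\noindent{\bf Step 1: Extending the class.}
Lift $\alpha$ to $H^2(\calX_b,\mu_n)$ by the Kummer sequence. By proper base change \cite[VI.2.7]{Milne}, this lift extends to the restriction of $\calX$ to the henselization of $B$ at $b$. It therefore extends over a connected affine \'etale neighborhood $(B',b')$ of $(B,b)$ with $k(b')=k$. The variety $B'$ is geometrically connected, since it has a rational point, and it dominates $B$. So we may replace $B$ by $B'$, and assume that $B$ is affine and that $\alpha$ is the restriction of a class $\calA\in\Br(\calX)[n]$.

Let $N$ be the integer of Lemma~\ref{lem:curves}. Given $W$, choose $C$, $m$, $t$ and $\iota$ as in that lemma. We write $\calX_C$ for the pullback of $\calX$ to $C$, and we keep the name $\calA$ for the pullback of $\calA$.

\medskip
\noindent{\bf Step 2: An integral model.}
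Let $v_0$ be a complex place of $k$. Choose a finite set $S$ of places, containing the archimedean ones, such that
\begin{itemize}
\item $t$ extends to a finite morphism $\calC\to\bA^1_{\calO_S}$;
\item $\calX_C$ extends to a smooth projective scheme $\mathfrak X\to\calC$ with geometrically connected fibers, and $\calA$ extends to $\Br(\mathfrak X)$;
\item the fiber of $\mathfrak X$ over any point of $\calC$ with values in a finite field has a rational point.
\end{itemize}
For the last condition, the Lang--Weil estimate applies uniformly to these fibers, so it suffices to include in $S$ the finitely many places with small residue field.

Let $P\in C(K)$, where $K/k$ is finite and $t(P)\in\calO_S$, and let $w$ be a place of $K$ not above $S$. Since $t$ is finite, $P$ extends to an $\calO_w$-point of $\calC$. Hensel's lemma shows that $\calX_P(K_w)\ne\emptyset$. Each point of this set extends to an $\calO_w$-point of $\mathfrak X$, and $\Br(\calO_w)=0$, so $\calA$ vanishes on $\calX_P(K_w)$. Taking $P=m$, we see that $c_v=0$ for $v\notin S$.

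\medskip
\noindent{\bf Step 3: The places in $S$.}
Let $v\in S\setminus\{v_0\}$, and let $L/k_v$ be an extension of degree at most $N$. The subset of $\calX_C(L)$ on which $\calA$ differs from $\res_{L/k_v}(c_v)$ is closed. Its image under the proper map $\calX_C(L)\to C(L)$ is closed, and it does not contain $m$, because $\alpha$ is uniform. Moreover, by the implicit function theorem, the image of $\calX_C(L)$ contains a neighborhood of $m$. Thus $m$ has an open neighborhood $\Omega_L\subset C(L)$ such that, for all $P\in\Omega_L$,
\[
\calX_P(L)\neq\emptyset\qquad\text{and}\qquad\calA=\res_{L/k_v}(c_v)\ \text{ on }\calX_P(L).
\]
The map $t\colon C(L)\to L$ is proper, so $t(C(L)\setminus\Omega_L)$ is closed. It does not contain $0$, because $m$ is the only zero of $t$. Up to isomorphism there are only finitely many pairs $(v,L)$. Hence there is an $\varepsilon>0$ such that, for all these pairs, any $P\in C(L)$ with $|t(P)|_v<\varepsilon$ lies in $\Omega_L$.

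\medskip
\noindent{\bf Step 4: Choosing the point.}
By strong approximation away from $v_0$, there are infinitely many $\lambda\in\calO_S$ with $|\lambda|_v<\varepsilon$ for all $v\in S\setminus\{v_0\}$. The fibers $t^{-1}(\lambda)$ are disjoint and consist of points of degree at most $N$. By Proposition~\ref{prop:specialize}(3), we may choose $\lambda$ so that every point of $t^{-1}(\lambda)$ lies in $\iota^{-1}(W)$ and is Galois generic for $\calX_C\to C$. The images of these points in $B$ are then Galois generic as well, because $\pi_1(C)\to\pi_1(B)$ is surjective.

The divisor $t^{-1}(\lambda)$ has degree $N$, and $Nc(\alpha)=c(\alpha)\ne0$. It therefore contains a closed point $P$ whose residue field $K$ satisfies $[K:k]\,c(\alpha)\ne0$. By Proposition~\ref{prop:specialize}(1), we have $\rho(\calX_P)=\rho(\calX_\eta)$.

Let $w$ be a place of $K$ above $v$. Then $\calX_P(K_w)$ is nonempty, and $\calA$ takes the constant value $\res_{K_w/k_v}(c_v)$ on it. This follows from Step~2 if $v\notin S$, and from Step~3 if $v\in S\setminus\{v_0\}$; if $v=v_0$ it holds because $K_w=\bC$. Consequently $\calX_P(\bA_K)\neq\emptyset$, and every adelic point $(x_w)$ satisfies
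\[
\sum_w\inv_w\calA(x_w)=\sum_v\sum_{w\mid v}[K_w:k_v]\inv_vc_v=[K:k]\,c(\alpha)\ne0.
\]
This completes the proof. \qed

\section{Proof of Theorem~\ref{thm:HP}}\label{S:proofHP}

\subsection{A cubic surface}
Let $\Sigma\subset\bP^3_\bQ$ be the surface of Cassels and Guy~\cite{CG}, defined by the form
\[
G=5x_0^3+9x_1^3+10x_2^3+12x_3^3.
\]
It has points everywhere locally, and Colliot-Th\'el\`ene, Kanevsky and Sansuc showed that its Brauer--Manin set is empty \cite{CTKS}. We use two results of Rivera and Viray, the first of which builds on \cite{CTP}.
\begin{itemize}
\item If a smooth cubic surface over a number field has adelic points and empty Brauer--Manin set, then a single $3$-torsion class obstructs the Hasse principle, and its evaluation is constant at each place \cite[Lemma~3.3]{RV}.
\item If a smooth cubic surface over a local field has rational points, and a $3$-torsion class takes a constant value $c$ on them, then it takes the value $\res(c)$ on the points over each finite extension \cite[Proposition~2.3]{RV}.
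\end{itemize}
Together they give a uniform class $\gamma\in\Br(\Sigma)[3]$ with $c(\gamma)\ne0$.

\subsection{Cubic fourfolds}
Consider the smooth cubic fourfold
\[
Y_0=\{G(x_0,x_1,x_2,x_3)+x_4x_5(x_4+x_5)=0\}\subset\bP^5_\bQ.
\]

\begin{proposition}\label{prop:special}
There is a uniform class $\alpha\in\Br(F(Y_0))[3]$ with $c(\alpha)=c(\gamma)$.
\end{proposition}

\begin{proof}
The tangent hyperplane to $Y_0$ at $o=[0:0:0:0:0:1]$ is $H=\{x_4=0\}$, and $Y_0\cap H$ is the cone over $\Sigma$ with vertex $o$. The rulings of this cone show that $F(Y_0)$ has points everywhere locally. A line in the cone is either a ruling, or lies in the plane spanned by $o$ and one of the $27$ lines of $\overline\Sigma$. So the lines of $Y_0$ not contained in $H$ form an open subset $U\subset F(Y_0)$ whose complement has codimension two.

A line $\ell\in U$ meets $H$ in one point. This point is not $o$, because every line of $Y_0$ through $o$ lies in $H$. Projecting it from $o$ defines a morphism $r\colon U\to\Sigma$. By purity, $r^*\gamma$ extends to a class $\alpha\in\Br(F(Y_0))[3]$. For each finite extension $L/\bQ_v$, the class $\alpha$ takes on $U(L)$ the constant value that $\gamma$ takes on $\Sigma(L)$. The same then holds on all of $F(Y_0)(L)$, since $U(L)$ is dense and evaluation is locally constant.
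\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:HP}(1)]
Let $k=\bQ(i)$. The class $\alpha_k$ is uniform, and $c(\alpha_k)=2c(\gamma)\ne0$. Let $B\subset\bP^{55}_k$ be the space of smooth cubic fourfolds, and let $\calX\to B$ be the family of their varieties of lines, so that $\rho(\calX_\eta)=1$. Theorem~\ref{thm:deform}, applied with $b=[Y_0]$ and $n=3$, provides the required cubics. A class that obstructs the Hasse principle cannot come from the ground field, so it is transcendental by Lemma~\ref{lem:transcendental}.
\end{proof}

\subsection{Higher dimensions}
We pass from $\Sigma$ to a K3 surface that covers it; compare the examples of Ieronymou~\cite{Ieronymou}. Choose a quadratic form $q(x_0,\dots,x_3)$ over $\bQ$ that cuts out a smooth curve on $\Sigma$. Then
\[
X=\{G=0,\ z^2=q\}\subset\bP^4
\]
is a K3 surface and a double cover of $\Sigma$.

\begin{proof}[Proof of Theorem~\ref{thm:HP}(2)]
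We have $X(\bQ_p)\ne\emptyset$ for all but finitely many primes $p$. At each remaining prime, $X$ has a point over some quadratic extension of $\bQ_p$, because $\Sigma(\bQ_p)\neq\emptyset$. Choose an imaginary quadratic field $k$ with these completions. Then $X_k$ has adelic points, and the pullback $\gamma_X$ of $\gamma$ to $X_k$ is uniform with $c(\gamma_X)=2c(\gamma)$. Write $c_v$ for its local values.

Let $X^{[n]}$ be the Hilbert scheme of $n$ points on $X_k$, a hyperk\"ahler variety of dimension $2n$ \cite{Beauville}. It has adelic points, since each $X(k_v)$ is infinite. Pull $\gamma_X$ back to the universal subscheme and corestrict, to obtain a class $\alpha\in\Br(X^{[n]})[3]$. Let $L/k_v$ be finite. On a reduced subscheme $\xi\in X^{[n]}(L)$ we have
\[
\alpha(\xi)=\sum_{y\in\xi}\cores_{L(y)/L}\res_{L(y)/k_v}(c_v)=n\res_{L/k_v}(c_v).
\]
Reduced subschemes are dense in $X^{[n]}(L)$. Hence $\alpha$ is uniform, and $c(\alpha)=2n\,c(\gamma)$ is nonzero because $3\nmid n$.

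Embed $X^{[n]}$ by the complete linear system of a very ample line bundle $\mathcal L$. The deformation space of the pair $(X^{[n]},\mathcal L)$ is smooth, and its very general member has Picard rank one \cite[\S1]{Huybrechts}. Since $H^1(X^{[n]},\mathcal L)=0$, the Hilbert scheme of the ambient projective space is smooth over this deformation space at the point $b=[X^{[n]}]$. So $b$ has a smooth connected open neighborhood $B$ that parametrizes varieties of $\mathrm{K3}^{[n]}$-type, with $\rho(\calX_\eta)=1$. We conclude by Theorem~\ref{thm:deform} and Lemma~\ref{lem:transcendental}.
\end{proof}

\begin{remarks}\label{rem:final}\
\begin{enumerate}
\item Let $F=F(Y)$ have $\rho(F)=1$. Then a class $\alpha\in\Br(F)[2]$ cannot obstruct the Hasse principle. Indeed, Voisin~\cite{Voisin} constructed a dominant rational map $\varphi\colon F\dashrightarrow F$, defined over the ground field, that multiplies the symplectic form by $-2$. It therefore acts by $-2$ on $H^2(F(\bC),\bZ)/\Pic(\overline F)$, and hence on $\Br(\overline F)$, as $H^3(F(\bC),\bZ)=0$. By purity $\varphi^*\alpha$ lies in $\Br(F)$, and by Lemma~\ref{lem:transcendental} it comes from the ground field. If $F$ has an adelic point, we may move its components into the domain of $\varphi$, and its image is then orthogonal to $\alpha$.

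\item We do not know whether Theorem~\ref{thm:HP} holds with $K=\bQ$. It would be useful to have a construction of classes of order three on $F(Y)$, for general $Y$, that is as explicit as \eqref{eq:main}.
\end{enumerate}
\end{remarks}

\end{document}
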